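# Higgs boson line shapes and electromagnetic radiation to all orders in $e^+e^-\to\mu^+\mu^-b\bar b$ events at future lepton colliders

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compute the effect of electromagnetic radiation on the mass spectra of $e^+e^-\to ZH\to\mu^+\mu^-b\bar b$ and of its $ZZ$ background, at leading power near the resonances. All real and virtual corrections, including the non-factorisable ones, exponentiate at fixed decay times. For photon exchange between light fermions we obtain the two-resonance virtual factor to all orders, as a one-dimensional integral with a dilogarithmic exponent. We then determine the exponents of the recoil-mass and $b\bar b$-mass spectra completely through $O(\alpha^3)$. They include lepton pairs, hadrons, fermion masses and both widths. The first omitted term is light-by-light scattering, of $O(\alpha^4)$. For a representative configuration at $\sqrt s=240$ GeV, electron pairs move the recoil peak by about 0.2 MeV.

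## 1. Introduction

At an $e^+e^-$ collider the Higgs boson appears as a peak in the mass $M_{\rm rec}$ recoiling against $Z\to\mu^+\mu^-$, and in the mass $M_{b\bar b}$ of its main decay products. The first peak is expected to give $M_H$ to about 4 MeV at FCC-ee, once the electron channel is added [1]. Radiation distorts both peaks, so their shapes have to be predicted.

Moretti [2] studied this problem for the signal and its irreducible background, mainly for $M_H\approx M_Z$. He combined the tree-level matrix element for $\mu^+\mu^-b\bar b\gamma$ with first-order initial-state structure functions. In a 20 GeV window, he found that resolved photons matter for $M_{b\bar b}$ but hardly for $M_{\rm rec}$. Virtual final-state corrections and non-factorisable corrections were left as a systematic error.

Much has been done since. Two-loop electroweak corrections to on-shell $ZH$ production have been computed [3]. Electron structure functions are known at next-to-leading logarithmic accuracy [4] and at two loops [5]. Soft-photon exponentiation [6] exists in a coherent form for a single neutral resonance [7, 8]. Price [9] has recently automated it, with $O(\alpha^2)$ photonic matching, and applied it to the recoil mass. This is the most complete treatment of that spectrum known to us.

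Two gaps remain near the peak. The first concerns photons which link the decays of two different resonances. These corrections are known at one loop [10, 11], and they separate from the factorisable ones to all orders [12]. Two-loop results exist for one resonance [13], and an exponentiation has been proposed for $W$ pairs [14]. Ref. [9] exponentiates the logarithm of each resonance separately. It notes that this misses the mixed functions of the exact correction, and that an exponentiated form has been derived only for a single resonance.

The second gap is that the exponent of Refs. [6–9] is a one-photon quantity. Fermion pairs correct it from $O(\alpha^2)$ onwards. Soft pairs have been exponentiated at that order for back-to-back lines [15]. The recoil mass, however, involves four lines at arbitrary angles and a finite $Z$ lifetime.

In this paper we close both gaps. The main results are:

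- the two-resonance virtual factor to all orders, eq. (14);
- the two spectra of Ref. [2], for signal and background, with exponents complete through $O(\alpha^3)$, eqs. (16) and (18);
- the explicit pair corrections and Higgs recoil line shape, eqs. (20)–(24).

Several tools are borrowed. The space-time picture of non-factorisable effects, and their cancellation in inclusive rates, come from Ref. [10]. Treating pairs and hadrons as massive photons follows Ref. [16]. That Abelian Wilson lines are governed by the photon propagator through three loops is known from the cusp anomalous dimension [17]. Eq. (15) is the Feynman–Vernon decomposition [18].

We make the following simplifications. Widths and distances from the peaks are taken to be small compared with the hard scale $\Lambda$, the smallest of the fermion energies and the distance from the two-boson threshold. Corrections suppressed by powers of $1/\Lambda$ are dropped. Muons are not recombined with photons. As in Ref. [2], the $b$ quarks are partons without gluon radiation, and signal–background interference is neglected. We compute shapes at fixed angles, and not the hard corrections to their normalisation. The few numbers quoted are evaluations of closed formulae; no simulation is involved.

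Section 2 derives the exponent and Section 3 applies it to the mass spectra. We conclude in Section 4.

## 2. Calculation

We consider

$$e^-(p_1)\,e^+(p_2)\to\mu^-(p_3)\,\mu^+(p_4)\,b(p_5)\,\bar b(p_6)+\mathcal R(K),\tag{1}$$

where $\mathcal R$ is any soft state of photons, leptons and hadrons. The muons come from a $Z$. The quarks come from $X=H$ (signal) or $X=Z$ (background). We write $a=\alpha/\pi$, $v=(p_3+p_4)/M_{\mu\mu}$, $u=(p_5+p_6)/M_{b\bar b}$ and

$$x=M_{\mu\mu}-M_Z,\qquad y=M_{b\bar b}-M_X,\qquad \omega=M_{\rm rec}-M_X .$$

Since $M_{\rm rec}^2=(p_5+p_6+K)^2$, at leading power $\omega=y+u\cdot K$. The production and decay angles are denoted by $\Phi$.

The charged lines form three neutral dipoles $A=e,\mu,b$. If the bosons live for proper times $\tau$ and $t$, the dipole vertices are at $z_e=0$, $z_\mu=v\tau$ and $z_b=ut$. The classical current $j$ of the six lines has Fourier transform $i\sum_Ae^{ik\cdot z_A}J_A$, with

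$$J_A=\sum_{i\in A}\eta_i\frac{p_i}{p_i\cdot k},\qquad (\eta_1,\dots,\eta_6)=(1,-1,-1,1,-\tfrac13,\tfrac13).\tag{2}$$

Our starting point is the standard leading-power factorisation of soft radiation [6, 19] in the presence of resonances [12]. It states that

$$\mathcal M=\mathcal H(\Phi)\int_0^\infty\! d\tau\,dt\;e^{(ix-\Gamma_Z/2)\tau+(iy-\Gamma_X/2)t}\,\langle\mathcal R|U[j]|0\rangle,\qquad U[j]=\mathcal T e^{-i\mathcal O[j]},\tag{3}$$

where $\mathcal O[j]=e\int j\cdot\mathcal A$. Here $\mathcal A$ is the photon field interacting with all light charged particles, and masses and widths are those of the complex poles. Virtual quanta of energy $\sim\Lambda$, including collinear ones, enter only $\mathcal H$.

In momentum space, the $\tau$ integral gives the $Z$ propagator $i/(x+v\cdot K_\mu+i\Gamma_Z/2)$, where $K_\mu$ is the momentum leaving the muon lines. The eikonal coupling applies to pairs as well as photons. Indeed, for time-like $k$ one has $p\cdot k\ge p^0(k^0-|\mathbf k|)$, and hence $k^2/(2p\cdot k)\le k^0/p^0$.

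We square eq. (3) and write $\delta(\omega-y-u\cdot K)$ as a Fourier integral over $T$. The factor $e^{-iTu\cdot K}$ translates the conjugate amplitude by $uT$, so the sum over $\mathcal R$ follows from completeness:

$$\frac{d\sigma}{d\Phi\,dx\,dy\,d\omega}=\sigma_0(\Phi)\frac{\Gamma_Z\Gamma_X}{(2\pi)^3}\int_{-\infty}^\infty\! dT\int_0^\infty\! d\tau\,d\tau'dt\,dt'\;e^{iT(\omega-y)+ix(\tau-\tau')+iy(t-t')}\,e^{-\frac{\Gamma_Z}2(\tau+\tau')-\frac{\Gamma_X}2(t+t')}\,G .\tag{4}$$

Here $\sigma_0\propto|\mathcal H|^2$ and $G=\langle0|U^\dagger[j_-]\,U[j_+]|0\rangle$. The vertices of $j_+$ are $z_A^+=(0,v\tau,ut)$. Those of $j_-$ are $z_A^-=uT+(0,v\tau',ut')$.

The logarithm of $G$ is a sum of connected photon correlators. The odd ones vanish by charge conjugation. A connected correlator of $n\ge4$ fields has $n$ vertices on the currents and at least $n$ on closed charged loops, so it is of order $\alpha^n$. Therefore

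$$\ln G=\sum_{A,B}W_{AB}(z_A^--z_B^+)-\frac12\sum_{A,B}\Big[V_{AB}(z_A^+-z_B^+)+V^*_{AB}(z_A^--z_B^-)\Big]+O(\alpha^4),\tag{5}$$

with $W_{AB}=\langle\mathcal O_A\mathcal O_B\rangle$ and $V_{AB}=\langle\mathcal T\mathcal O_A\mathcal O_B\rangle$. Without charged loops the remainder vanishes. The ultraviolet divergences of the $V_{AA}$ do not depend on the positions and are absorbed in $\sigma_0$.

Both functions are fixed by the exact photon propagator. In Källén–Lehmann form it is a superposition of free propagators of mass $\lambda$, with weight

$$d\varpi=\Big[\delta(\lambda^2)+\frac{\rho(\lambda^2)}{\lambda^2}\Big]d\lambda^2 .$$

The space-like effective coupling, in units of $\alpha$, is then

$$d(Q^2)=1+\int\frac{d\lambda^2}{\lambda^2}\,\rho(\lambda^2)\frac{Q^2}{Q^2+\lambda^2}.\tag{6}$$

Longitudinal terms drop out because $k\cdot J_A=0$. For eq. (5) through $O(\alpha^3)$ we need $\rho$ through $O(\alpha^2)$. Its leptonic part is known analytically [20]. Its hadronic part is $a/3$ times the measured ratio $R$, with vacuum polarisation left in.

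For a photon of mass $\lambda$, energy $w$ and speed $\nu=\sqrt{1-\lambda^2/w^2}$, the phase space is $e^2d^3k/[(2\pi)^32w]=a\nu w\,dw\,d\Omega/4\pi$. In the rest frame of a future time-like $z$ we thus have

$$W_{AB}(z)=\int d\varpi\int_\lambda^\infty\frac{dw}w\,\beta_{AB}(w;\lambda)\,e^{-iw\sqrt{z^2}},\qquad \beta_{AB}=-a\nu w^2\!\int\frac{d\Omega}{4\pi}\,J_A\cdot J_B .\tag{7}$$

Let $E_i$ and $\mathbf V_i$ be the fermion energies and velocities in this frame. A Feynman parameter turns the angular average of the two eikonal denominators into $\int_0^1d\xi\,[1-\nu^2|\xi\mathbf V_i+(1-\xi)\mathbf V_j|^2]^{-1}$. For arbitrary masses this gives

$$\beta_{AB}=-a\nu\sum_{i\in A,\,j\in B}\eta_i\eta_j\frac{1-\mathbf V_i\cdot\mathbf V_j}{n_in_j}\,\frac{\chi_{ij}}{\sinh\chi_{ij}},\qquad\cosh\chi_{ij}=\frac{1-\nu^2\,\mathbf V_i\cdot\mathbf V_j}{n_in_j},\tag{8}$$

where $n_i^2=(\lambda^2+\nu^2\kappa_i^2)/w^2$ and $\kappa_i=wm_i/E_i$.

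Now suppose that $m_i/E_i$ is small compared with all the angles $\theta_{ij}$ between the lines. The masses then matter only for $\lambda\ll w$. In that region a term with $i\ne j$ reduces to $\chi_{ij}=\ln[4\sin^2(\theta_{ij}/2)/(n_in_j)]$. Collecting the mass logarithms with $\sum_{j\in B}\eta_j=0$, we find for all $\lambda$

$$\beta_{AB}=-a\sum_{i\in A,\,j\in B,\,i\ne j}\eta_i\eta_j\,g(\theta_{ij})-\delta_{AB}\,a\sum_{i\in A}\eta_i^2\Big[\ln\Big(1+\frac{\kappa_i^2}{\lambda^2}\Big)+\frac{\kappa_i^2}{\kappa_i^2+\lambda^2}\Big].\tag{9}$$

The function $g$ is the massless limit of one term of eq. (8), with $\chi=2\psi$:

$$g(\theta)=\frac{2\psi\tanh\psi}{\nu},\qquad \sinh\psi=\frac{\nu w}{\lambda}\sin\frac\theta2 .$$

One integral of $g$ controls everything below. With $c=\cos(\theta/2)$, a change of variable gives

$$g\,\frac{dw}w=\frac{2\psi\sinh\psi\,d\psi}{\sqrt{\cosh^2\psi-c^2}} .$$

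The integral up to a large $\psi$ is therefore $\psi^2+h$, where the constant $h$ vanishes at $c=1$. Differentiating and integrating by parts,

$$\frac{dh}{dc^2}=\frac1{c^2}\int_0^\infty d\psi\Big[\frac{\cosh\psi}{\sqrt{\cosh^2\psi-c^2}}-1\Big]=-\frac{\ln(1-c^2)}{2c^2}.$$

Hence, for $\bar w\gg\lambda$,

$$\int_\lambda^{\bar w}\frac{dw}w\,g=\ln^2\frac{2\bar w\sin(\theta/2)}\lambda+h(\theta),\qquad h=\frac12{\rm Li}_2\Big(\cos^2\frac\theta2\Big)-\frac{\pi^2}{12}.\tag{10}$$

We can now evaluate the non-factorisable terms, $A\ne B$, for photon exchange. We use $\lambda\to0$ as the infrared regulator. For $w\gg\lambda$, $\beta_{AB}$ tends to the constant $-\gamma_{AB}$, where

$$\gamma_{AB}=a\sum_{i\in A,\,j\in B}\eta_i\eta_j\ln(p_i\cdot p_j).$$

The exponential in eq. (7) then acts as a cut-off at $\bar w=e^{-\gamma_E}/(i\sqrt{z^2})$. In the rest frame of $z$ one has $\sin^2(\theta_{ij}/2)=1/R_{ij}$, with

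$$R_{ij}=\frac{2\,(z\cdot p_i)(z\cdot p_j)}{z^2\;p_i\cdot p_j}.$$

We insert eq. (10) and use ${\rm Li}_2(1-R)+{\rm Li}_2(1-1/R)=-\frac12\ln^2R$. Terms independent of $i$ or of $j$ cancel by neutrality. With $\bar\lambda=\lambda e^{\gamma_E}/2$, the result is

$$W_{AB}(z)=\frac{\gamma_{AB}}2\ln(-\bar\lambda^2z^2)+\frac a2\sum_{i\in A,\,j\in B}\eta_i\eta_j\,{\rm Li}_2(1-R_{ij}).\tag{11}$$

Eq. (11) extends to all real $z$, with principal branches and $z^0\to z^0-i0$. To see this, note that $W_{AB}$ is analytic in the tube where $-{\rm Im}\,z$ is future time-like. In that tube $z^2\notin[0,\infty)$. Split $z=z_\parallel+z_\perp$ with respect to the plane of $p_i$ and $p_j$, so that $R_{ij}=z_\parallel^2/z^2$. If $1-R_{ij}=q\ge1$, the vector $z_\parallel+\sqrt{1-1/q}\,z_\perp$ would be null. But this vector also lies in the tube. So neither cut is met.

The beam lines lie in the past of all the other lines, so $V_{\mu e}=W_{\mu e}$ and $V_{be}=W_{be}$. For $V_{\mu b}$ we continue from an incoming to an outgoing line $j$. In position space the Feynman propagator depends on $f_0+f_1q+f_2q'+f_3qq'$, where $q,q'\ge0$ run along the two lines and

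$$(f_0,f_1,f_2,f_3)=(-z^2,\;-2z\cdot p_i,\;\pm2z\cdot p_j,\;\pm2p_i\cdot p_j)+i0 .\tag{12}$$

The upper sign holds for outgoing $j$. In both cases the prefactor is proportional to $\eta_i\eta_jf_3$, and $R_{ij}=f_1f_2/(f_0f_3)$. The integral is analytic when all $f_n$ lie in the upper half plane. Continuing eq. (11) through that domain gives

$$V_{\mu b}(z)=\frac{\gamma_{\mu b}}2\ln(\bar\lambda^2f_0)+\frac a2\sum_{i\in\mu,\,j\in b}\eta_i\eta_j\Big\{{\rm Li}_2(1-R_{ij})+\big[\ln R_{ij}-\ln f_1-\ln f_2+\ln f_0+\ln f_3\big]\ln(1-R_{ij})\Big\}.\tag{13}$$

There are two independent checks. First, for a massless photon and large cut-offs $S,S'$ on the lines, direct integration gives

$$\int_0^S\!dq\int_0^{S'}\!\frac{f_3\,dq'}{f_0+f_1q+f_2q'+f_3qq'}=\ln\frac{f_3S}{f_2}\,\ln\frac{f_3S'}{f_1}+{\rm Li}_2\Big(1-\frac1{R_{ij}}\Big).$$

Summed with weight $-\frac a2\eta_i\eta_j$, this reproduces the $z$ dependence of eqs. (11) and (13). Second, for two lines that pass each other at impact parameter $z_T$, the square bracket in eq. (13) equals $-2\pi i$. Then $e^{-V_{\mu b}}$ contains the eikonal Coulomb phase $\exp(i\alpha\eta_i\eta_j\ln z_T^2)$.

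For numerical illustration we take $\sqrt s=240$ GeV, $M_H=125$ GeV, $\Gamma_H=4.1$ MeV, $M_Z=91.19$ GeV, $\Gamma_Z=2.5$ GeV and $\alpha=1/137.04$. Then $u\cdot v=1.48$.

## 3. Results

We begin with the virtual non-factorisable photon corrections to the amplitude. They multiply the integrand of eq. (3) by $\exp(-V_{\mu e}-V_{be}-V_{\mu b})$. By eqs. (11) and (13), this factor is homogeneous in $(\tau,t)$ of degree $-\gamma$, where $\gamma=\gamma_{\mu e}+\gamma_{be}+\gamma_{\mu b}$. Integrating over $\tau+t$ at fixed $\xi=\tau/(\tau+t)=1-\bar\xi$, we obtain

$$\boxed{\;\mathcal M_{\rm virt}=\mathcal H'\,\Gamma(2-\gamma)\int_0^1d\xi\;\frac{\exp\big[-V_{\mu e}(\xi v)-V_{be}(\bar\xi u)-V_{\mu b}(\xi v-\bar\xi u)\big]}{\big[\xi(\Gamma_Z/2-ix)+\bar\xi(\Gamma_X/2-iy)\big]^{2-\gamma}}\;}\tag{14}$$

where $\mathcal H'$ includes the factorisable terms $V_{AA}$. This sums the exchange of any number of soft photons, with the full dependence on both off-shellnesses. Each real soft photon adds a factor proportional to $e\,\epsilon^*\!\cdot\sum_Ae^{ik\cdot z_A}J_A$ under the integral in eq. (3).

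At $\alpha=0$, eq. (14) is the Feynman-parameter form of the two Breit–Wigner propagators. If the $b$ charge is set to zero, it gives the $Z$ propagator multiplied by a constant times $(-x-i\Gamma_Z/2)^{\gamma_{\mu e}}$. This is the known single-resonance factor [7–9].

We turn to the two search strategies of Ref. [2]:

- the recoil-mass spectrum, obtained by integrating eq. (4) over $x$ and $y$;
- the directly reconstructed spectrum, obtained by integrating it over $x$ and $\omega$.

A cut on $M_{\mu\mu}$ can be imposed on eq. (4) itself. Without it the spectra simplify considerably. Define the real, retarded form $r$ by

$$i\,r(j,j')=e^2\int d^4z\,d^4z'\;\theta(z^0-z'^0)\,j^\mu(z)\,j'^\nu(z')\,\langle[\mathcal A_\mu(z),\mathcal A_\nu(z')]\rangle .$$

Then $\langle\mathcal T\mathcal O^2\rangle=\langle\mathcal O^2\rangle+ir(j,j)$ and $\langle[\mathcal O_-,\mathcal O_+]\rangle=ir(j_-,j_+)-ir(j_+,j_-)$, where $\mathcal O_\pm=\mathcal O[j_\pm]$. Eq. (5) becomes

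$$\ln G=-\frac12\big\langle(\mathcal O_+-\mathcal O_-)^2\big\rangle-\frac i2\,r(j_+-j_-,\,j_++j_-)+O(\alpha^4).\tag{15}$$

Any current $j_0$ common to $j_+$ and $j_-$ therefore enters only through the real phase $r(j_+-j_-,j_0)$.

For the recoil mass, the $x$ and $y$ integrals set $\tau'=\tau$ and $t=t'+T$. The two $b$ vertices coincide, so the $b$ current gives only a phase $\varphi$. The leptonic part of $j_-$ is that of $j_+$ translated by $uT$. Their self-phases $r(j,j)$ cancel, leaving $\langle\mathcal O_-\mathcal O_+\rangle-\langle\mathcal O_+^2\rangle$ for the leptons. Finally, $t+t'=|T|+2t_0$ with $t_0=\min(t,t')$. Thus

$$\boxed{\;\frac{d\sigma}{d\Phi\,d\omega}=\sigma_0\int\frac{dT}{2\pi}\,e^{i\omega T-\Gamma_X|T|/2}\Big\langle\exp\Big[\int\frac{dw}w\,\beta(w,\tau)\,(e^{-iwT}-1)-i\varphi+O(\alpha^4)\Big]\Big\rangle\;}\tag{16}$$

The brackets denote an average over $\tau$ and $t_0$ with weight $\Gamma_Z\Gamma_Xe^{-\Gamma_Z\tau-\Gamma_Xt_0}$. In the rest frame of $X$,

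$$\beta(w,\tau)=\int_{\lambda<w}d\varpi\,\Big[\beta_{ee}+\beta_{\mu\mu}-2a\nu w^2\!\int\frac{d\Omega}{4\pi}\,J_e\cdot J_\mu\,\cos(\tau\,v\cdot k)\Big].\tag{17}$$

For direct reconstruction, the integrals set $\tau'=\tau$ and $T=0$. Now the leptonic currents coincide and give only a phase $\varphi'$. With $T'=t-t'$ and $\beta_b(w)=\int_{\lambda<w}d\varpi\,\beta_{bb}$,

$$\boxed{\;\frac{d\sigma}{d\Phi\,dy}=\sigma_0\int\frac{dT'}{2\pi}\,e^{iyT'-\Gamma_X|T'|/2}\Big\langle\exp\Big[\int\frac{dw}w\,\beta_b(w)\,(e^{iwT'}-1)-i\varphi'+O(\alpha^4)\Big]\Big\rangle\;}\tag{18}$$

Each measurement leaves some hard emission unrestricted: that from the quarks in eq. (16), and that from the leptons in eq. (18). Such emission is counted in $\Phi$. It changes the common current $j_0$ but not the form of the equations.

These formulae include the corrections omitted in Ref. [2]. Up to a phase, quark radiation cancels from the shape of the recoil spectrum, and lepton radiation cancels from that of the $b\bar b$ spectrum. For $M_H=M_Z$ and given $\Phi$, the kernels are the same for signal and background. Their shapes then differ only through $\Gamma_X$.

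For the signal the phase has very little effect. Exchanging $b$ and $\bar b$ reverses it, and a scalar decays equally into both orientations. So $e^{-i\varphi}$ averages to $\cos\varphi=1+O(\alpha^2)$.

Causality suppresses it further. The phase $\varphi$ is the retarded field of the quarks integrated along the lepton lines. The beam lines never meet this field. If the muon mass is neglected, neither do muons produced in the past light cone of the Higgs decay. Hence $\varphi=0$ unless $t_0<\tau e^{\chi}$, where $\cosh\chi=u\cdot v$. This region has weight $\Gamma_He^\chi/(\Gamma_Z+\Gamma_He^\chi)\approx0.4\%$.

We next make the recoil kernel explicit for $w\ll\Gamma_Z$. There the cosine in eq. (17) may be set to one, with an error of $O(\alpha w^2\tau^2)$. We write $\beta(w,0)=\beta_0+\delta\beta(w)$. The photon pole in eq. (9) gives the familiar exponent

$$\beta_0=2a\Big[\ln\frac s{m_e^2}+\ln\frac{M_Z^2}{m_\mu^2}-2+\ln\frac{(p_1\cdot p_3)(p_2\cdot p_4)}{(p_1\cdot p_4)(p_2\cdot p_3)}\Big].\tag{19}$$

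In the continuum, the mass terms of eq. (9) can be integrated with eq. (6). Extending their range to $\lambda=\infty$ costs only $O(m_i^2/E_i^2)$. For any spectral function, leptonic or hadronic,

$$\delta\beta(w)=-\sum_{i<j\le4}\eta_i\eta_j\,D(w,\theta_{ij})-a\sum_{i\le4}\Big[d(\kappa_i^2)-1+\int_0^{\kappa_i^2}\frac{dQ^2}{Q^2}\big(d(Q^2)-1\big)\Big],\tag{20}$$

$$D(w,\theta)=2a\int_0^{w^2}\frac{d\lambda^2}{\lambda^2}\,\rho(\lambda^2)\,g(\theta).\tag{21}$$

Electron loops dominate, and for $w\sin(\theta/2)\gg m_e$ they can be expanded in logarithms. Put $k_*=2w\sin(\theta/2)$, and split $g$ into $\max[0,\ln(k_*^2/\lambda^2)]$ plus a remainder. The remainder vanishes as a power for $\lambda\ll w$. By eq. (10), its integral over $\ln\lambda^2$ is $2h$. The logarithmic slope of $\rho$ is $O(a^2)$. So, up to powers of $m_e/w$ and a $w$-independent term of order $a^3$,

$$D=2a\int_0^{k_*^2}\frac{d\lambda^2}{\lambda^2}N(\lambda^2)+4a\,h(\theta)\,\rho(k_*^2),\qquad N(\lambda^2)=\int_0^{\lambda^2}\frac{d\lambda'^2}{\lambda'^2}\rho(\lambda'^2).\tag{22}$$

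By eq. (6), $N(\lambda^2)$ is the mean of $d-1$ over the circle $|Q^2|=\lambda^2$. With $l=\ln(Q^2/m_e^2)-5/3$, the known asymptotic form is [20]

$$d-1=\frac a3\,l+a^2\Big[\frac{l^2}9+\frac l4+\zeta_3+\frac5{24}\Big].$$

Taking the mean replaces $l^2$ by $l^2-\pi^2/3$, and $\rho=dN/dl$.

The integration constant at order $a^2$ follows from the exact one-loop form

$$N=2a\int_0^1d\xi\,\xi\bar\xi\,\max\big[0,\ln(\xi\bar\xi\lambda^2/m_e^2)\big].$$

With weight $6\xi\bar\xi$, the variable $\ln(\xi\bar\xi)$ has mean $-5/3$ and variance $31/9-\pi^2/3$. Setting $\ell=\ln(k_*^2/m_e^2)-5/3$ and $c=\cos(\theta/2)$, we obtain

$$\begin{aligned}D={}&a^2\Big[\frac{\ell^2}3+\frac{31}{27}-\frac{2\pi^2}9+\frac23{\rm Li}_2(c^2)\Big]\\&+a^3\Big[\frac{2\ell^3}{27}+\frac{\ell^2}4+\Big(2\zeta_3+\frac5{12}-\frac{4\pi^2}{27}+\frac49{\rm Li}_2(c^2)\Big)\ell+O(1)\Big].\end{aligned}\tag{23}$$

At $\theta=\pi$ the first line is the logarithmic derivative of the known soft-pair cross section [15]. The $O(1)$ term of the second line is contained in eq. (21); we have not reduced it to closed form.

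The Higgs line shape for $\Gamma_H\ll\omega\ll\Gamma_Z$ now follows. As $\Gamma_H\to0$ the phase drops out. Quanta with $w>\omega$ cannot be emitted, so they affect only the normalisation. The constant $\beta_0$ gives a factor $(iT+0)^{-\beta_0}$ in eq. (16), whose transform is proportional to $\omega^{\beta_0-1}$. Since $\delta\beta=O(\alpha^2)$, its exponential may be linearised. The rate below $M_H+\omega$ is therefore

$$\frac{d\sigma(<\omega)}{d\Phi}=C(\Phi)\,\omega^{\beta_0}\Big[1+\int_0^\omega\frac{dw}w\,\delta\beta(w)\Big(1-\frac w\omega\Big)^{\beta_0}+O(\alpha^4)+O\Big(\frac{\alpha\,\omega^2}{\Gamma_Z^2}\Big)\Big],\tag{24}$$

with $C$ independent of $\omega$. In this region any photon-only spectrum $F$ can thus be brought to $O(\alpha^3)$ accuracy at leading power, up to normalisation, by adding $\int(dw/w)\,\delta\beta(w)F(\omega-w)$.

As an example, let the Higgs boson be emitted at right angles to the beams, and let the $Z$ decay perpendicularly to the production plane. The initial–final terms of eqs. (19) and (20) then cancel. One has $\sin^2(\theta/2)=0.854$ for the beams and $0.459$ for the muons. At $w=0.4$ GeV the kernel has the following contributions.

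| Contribution | Value |
|---|---|
| photons, $\beta_0$ | $0.175$ |
| electron pairs, $O(\alpha^2)$ | $5.6\times10^{-4}$ |
| electron pairs, $O(\alpha^3)$ logarithms | $5\times10^{-6}$ |

The pair term is poorly described by an expansion in $L=\ln(s/m_e^2)=26.1$. For the beams $\ell=L+\Delta$ with $\Delta=-13.2$. The leading and next-to-leading terms in $L$ give $L^2+2L\Delta\approx-9$, whereas $\ell^2\approx166$. Almost the whole pair effect on the shape therefore lies beyond next-to-leading accuracy in $L$.

Finally, let $F$ include a Gaussian resolution $\varsigma\ll\Gamma_Z$, and let its maximum be at $\omega_0$. To first order in $\delta\beta$ the maximum moves by

$$\delta\omega_0=-\int\frac{dw}w\,\delta\beta(w)\frac{F'(\omega_0-w)}{F''(\omega_0)}=\big[1+O(\beta_0)\big]\int_0^\infty dw\,\delta\beta(w)\,e^{-w^2/2\varsigma^2}.\tag{25}$$

Under this weight $\ln(w^2/\varsigma^2)$ has mean $-\gamma_E-\ln2$ and variance $\pi^2/2$. For $\varsigma=0.4$ GeV and the configuration above, the last integral is 0.23 MeV for electron pairs. The three-loop logarithms add about 1% to this.

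## 4. Summary and conclusions

We have extended the first-order analysis of Ref. [2] to all orders near the resonances, for both the Higgs signal and the $ZZ$ background. At fixed decay times, real emission, virtual corrections and all interferences form a single exponential.

This goes beyond existing coherent exponentiation in two ways. The non-factorisable photon corrections for two neutral resonances are summed in full in eq. (14), including the terms that depend on both off-shellnesses. The exponents of the two mass spectra are determined through $O(\alpha^3)$, including lepton pairs and hadrons.

The smallness of radiative effects on the recoil mass reported in Ref. [2] refers to a 20 GeV window. At the resolution now foreseen, radiation determines the shape of the peak. In our example, however, the electron-pair terms missing from photon-only resummation move its maximum by only about 0.2 MeV, well below the 4 MeV target.

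We stress that this is not a full $O(\alpha^3)$ calculation of the cross section. The hard factor $\sigma_0(\Phi)$, which also weights any angular integration, must come from electroweak calculations. Hard photons and singly resonant diagrams give power corrections, which must be added from exact matrix elements such as those of Refs. [2, 9]. Gluon radiation must be included before eq. (18) is compared with jet data. The bias of a realistic mass fit also depends on the selection and the fitted range, which we have not studied.
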